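\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\let\epsilon=\varepsilon
\def\dimh{\dim_{\mathcal{H}}}
\def\DS{\mathrm{DS}}
\def\N{\mathbb{N}}

\title{\sc On the gaps in the dimension spectrum\\ for continued fraction expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all the gaps in the dimension spectrum of continued fraction expansions with coefficients in $M_q=\{n^q\colon n\in\N\}$, for every real $q\geq 1$. The gaps are labelled by finite sets of integers. Each of them opens at a unique value of $q$, which we locate with an explicit error bound, and never closes again. It follows that the number of intervals in the spectrum is non-decreasing in $q$. We show that it has order $(q/\ln q)^{1/\ln 2}$, find the optimal constants, and count the integers at which it jumps. For $P_q^*=\{1,q,q^2,\ldots\}$ we prove that the spectrum is nowhere dense beyond $\ln 2/(2\ln q)$, and we compute its local Hausdorff dimension. These results answer questions, and confirm a conjecture, of Chitanga, Lemmens and Nussbaum. They rest on a structure theorem for general sets of coefficients, which extends the criterion of these authors for the spectrum to be full.
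\end{abstract}

\section{Introduction}
Call $A\subset[1,\infty)$ an {\em alphabet} if distinct elements of $A$ differ by at least $1$. The main examples are the subsets of $\N$. This paper concerns the sets
\[
J_A=\{[x_1,x_2,x_3,\ldots]\colon x_i\in A\mbox{ for all }i\},\qquad
[x_1,x_2,x_3,\ldots]=\cfrac{1}{x_1+\cfrac{1}{x_2+\frac{1}{x_3+\cdots}}}\,,
\]
and their Hausdorff dimensions $d(A)=\dimh(J_A)$, where $d(\emptyset)=0$. The {\em dimension spectrum} of an infinite alphabet is
\[
\DS(A)=\{d(B)\colon B\subseteq A\}.
\]
The components of $[0,d(A)]\setminus\DS(A)$ are its {\em gaps}, and it is {\em full} if it has none.

Kesseb\"ohmer and Zhu \cite{KZ} proved the Texan Conjecture, $\DS(\N)=[0,1]$. Chousionis, Leykekhman and Urba\'nski showed that $\DS(A)$ is always compact and perfect \cite{CLU1}, and that it is full for arithmetic progressions, the primes and the squares, but not for every $A\subset\N$ \cite{CLU2}. Our starting point is the work of Chitanga, Lemmens and Nussbaum \cite{CLN}. They proved that $A=\{a_1<a_2<\ldots\}\subset\N$ has full spectrum if $a_1\geq 2$ and
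\begin{equation}\label{submult}
a_{n+j}\leq a_na_j\qquad\mbox{for all } n\geq2,\ j\geq 1,
\end{equation}
and they found gaps for $P^*_q=\{1,q,q^2,\ldots\}$ and $M_q=\{n^q\colon n\in\N\}$. Our aim is to describe the spectrum when it is not full, and to complete the picture for these two families.

For an infinite alphabet $A=\{a_1<a_2<\ldots\}$ write $I_k=\{a_1,\ldots,a_k\}$ and $T_k=A\setminus I_k$. A finite set $F\subset A$ has {\em level} $n$ if $\max F=a_n$. In that case we put
\[
F^\sharp=(F\setminus\{a_n\})\cup T_n\qquad\mbox{and}\qquad\Gamma(F)=(d(F^\sharp),d(F)),
\]
the interval being empty if $d(F^\sharp)\geq d(F)$. We also define
\[
R_n(s,z)=\sum_{m>n}\Big(\frac{a_n+z}{a_m+z}\Big)^{2s},\quad
\sigma_n=\inf\{s>0\colon R_n(s,0)\leq1\},\quad
\sigma^+_n=\inf\{s>0\colon R_n(s,2)\leq1\}.
\]
As $R_n$ decreases in $s$ and increases in $z$, we have $0<\sigma_n\leq\sigma_n^+<\infty$.

\begin{theorem}\label{general} Let $A$ be an infinite alphabet.
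\begin{enumerate}[(i)]
\item If $\sigma_n\geq b$ for all $n>k$, then
$\DS(A)\cap[0,b]=[0,b]\cap\bigcup_{G\subseteq I_k}[d(G),d(G\cup T_k)]$.
\item If $b>\bar\sigma:=\limsup_n\sigma_n$, then $\dimh(\DS(A)\cap(b,\infty))\leq\bar\sigma/b$. In particular, $\DS(A)\cap(\bar\sigma,\infty)$ is nowhere dense and has Lebesgue measure zero.
\item If $\sigma_n^+<\sigma_{n+1}$ for all $n\geq1$, then the gaps of $\DS(A)$ are exactly the nonempty intervals $\Gamma(F)$, and different sets $F$ give gaps with disjoint closures.
\end{enumerate}
\end{theorem}

Under (\ref{submult}) we have $R_n(s,0)\geq\sum_ja_j^{-2s}>1$ for $n\geq2$ and $s<d(A)$. So \cite[Theorem 1.1]{CLN} follows from the case $k=1$, $b=d(A)$ of (i), whose proof builds on that of \cite{CLN}. If $a_{n+1}/a_n\to1$, then $\sigma_n\to\infty$, and (i) shows that $\DS(A)$ is a finite union of intervals.

For integers $q\geq2$ let $s_q=\ln2/(2\ln q)$. By \cite[Theorems 1.3 and 1.4]{CLN}, the set $\DS(P_q^*)$ contains $[0,s_q]$ and is nowhere dense beyond $d(P^*_q\setminus\{q\})$, or beyond $d(P_2^*\setminus\{4\})$ if $q=2$. For $q\geq 3$ it was conjectured in \cite[Section 9]{CLN} to be nowhere dense in between as well. We prove more.

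\begin{theorem}\label{Pq} For each integer $q\geq2$, the set $\DS(P^*_q)$ is the union of $[0,s_q]$ and a nowhere dense set of Lebesgue measure zero. At every nonzero $s\in\DS(P_q^*)$,
\[
\lim_{\epsilon\downarrow0}\dimh\big(\DS(P^*_q)\cap(s-\epsilon,s+\epsilon)\big)=\min\{1,s_q/s\}.
\]
\end{theorem}
This is the behaviour that Das and Simmons \cite[Section 5]{DS} call Type III, and which they pointed out for a system of similarities.

Our main results concern $M_q$, where we allow $q\geq1$ to be real. Let $N(q)$ be the number of components of $\DS(M_q)$. For integers $q$ it was shown in \cite[Theorem 1.5]{CLN} that $N(q)=1$ for $q\leq5$, that $N(q)=2$ for $q=6,7,8$, that $N(q)=3$ for $q=9,10$, and that $2\leq N(q)<\infty$ for $q\geq11$. It was left open in \cite[Section 9]{CLN} whether $N$ increases, whether it is bounded, and where it jumps.

A {\em label} is a finite set $F\subset\N$ with $1\in F$ and $|F|\geq2$. Its level is $n=\max F$. For $B\subseteq\N$ write
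\[
B^{(q)}=\{m^q\colon m\in B\}\qquad\mbox{and}\qquad S_B(t)=\sum_{m\in B,\ m\geq2}m^{-t}.
\]
Let $\tau_n>1$ be the solution of $\sum_{m>n}m^{-t}=n^{-t}$. Throughout,
\[
\lambda=\tfrac{1+\sqrt5}{2},\qquad \ell=\ln\lambda=0.48121\ldots,\qquad c=\tfrac12\ln(5/\lambda)=0.56411\ldots.
\]

\begin{theorem}\label{Mq} For each label $F$ there is a unique real number $q_F>4.7$ such that for all real $q\geq1$ the interval $\Gamma(F^{(q)})$, formed in $M_q$, is nonempty if and only if $q>q_F$. Moreover:
\begin{enumerate}[(i)]
\item For every real $q\geq1$,
\[
\DS(M_q)=[0,d(M_q)]\setminus\bigcup_{F\colon q_F<q}\Gamma(F^{(q)}).
\]
The union is finite, and the intervals in it have disjoint closures contained in $(0,d(M_q))$.
\item If $F$ has level $n$, then
\[
-\frac{\tau_n^2}{8q_F}\leq q_F-Q_F\leq \frac{10\,q_F}{2^{q_F}},\qquad\mbox{where}\quad Q_F=\tau_n\Big(\frac{\ell}{S_F(\tau_n)}-c\Big).
\]
\end{enumerate}
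\end{theorem}
Both error terms tend to $0$ exponentially fast in $n$, see (\ref{qFlow}). Counting the thresholds $q_F$ gives the following result.

\begin{theorem}\label{count} The function $N$ has the following properties.
\begin{enumerate}[(i)]
\item It is non-decreasing on $[1,\infty)$.
\item As $q\to\infty$, through the reals or through the integers,
\[
\liminf\frac{N(q)}{(q/\ln q)^{1/\ln2}}=C\qquad\mbox{and}\qquad\limsup\frac{N(q)}{(q/\ln q)^{1/\ln2}}=2C,
\]
where $C=2^{-9/2}(\ln2/\ell)^{1/\ln2}=0.0748\ldots$.
\item The number of integers $1\leq p\leq x$ with $N(p+1)>N(p)$ is $x^{(2+o(1))/\ln\ln x}$ as $x\to\infty$.
\end{enumerate}
\end{theorem}

It was asked in \cite{CLU1} whether a dimension spectrum can have any prescribed finite number of components, and the sets $M_q$ were proposed in \cite{CLN} as candidates. By Theorem \ref{count}, the values of $N$ at the integers form a set of density zero. We find the first value that is missed, and we show that subsets of $M_q$ do realise every number.

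\begin{theorem}\label{values}
\begin{enumerate}[(i)]
\item For integers $q\leq77$ the values of $N(q)$ are
\begin{center}\small
\begin{tabular}{c|ccccccccccc}
$q$&1--5&6--8&9--17&18--21&22--37&38--39&40--43&44&45&46--76&77\\ \hline
$N(q)$&1&2&3&4&5&6&7&8&9&10&12
\end{tabular}
\end{center}
In particular, there is no integer $q$ with $N(q)=11$.
\item For each integer $\nu\geq1$ there are $k,q\in\N$ such that the dimension spectrum of $\{1\}\cup\{(km)^q\colon m\geq2\}$ is the disjoint union of exactly $\nu$ nontrivial closed intervals.
\end{enumerate}
\end{theorem}

The arguments in \cite{CLN} use positive eigenvectors of Perron-Frobenius operators, notably the explicit one for the digit $1$. We also single out this digit, but we work with continuants and sum over the runs of $1$'s. This reduces the equation for the dimension, up to an error of order $2^{-q}$, to $S_B(t)Z(t/q)=1$, where $Z$ is the Fibonacci zeta function. The delicate point is that a gap cannot close again, which we deduce from a transversality estimate (Proposition \ref{cross}). Our numerical statements are evaluations of elementary expressions and can be checked with a calculator. Computer estimates of dimensions enter only through the value $N(5)=1$, which we quote from \cite{CLN}.

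\section{Preliminaries}
The {\em continuant} of a word $w=x_1\cdots x_k$ with letters $x_i\geq1$ is defined by $K(\emptyset)=1$, $K(x_1)=x_1$ and $K(x_1\cdots x_k)=x_kK(x_1\cdots x_{k-1})+K(x_1\cdots x_{k-2})$. It is a sum of monomials in the letters. We have $K(1^{j-1})=f_j$, where $f_1=f_2=1$, $f_3=2,\ldots$ are the Fibonacci numbers, so $K(w)\geq f_{k+1}\geq\lambda^{k-1}$. Write $\bar w$ for the reversed word and $[w]=[x_1,\ldots,x_k]\in[0,1/x_1]$, with $[\emptyset]=0$. Euler's identities state that
\begin{equation}\label{euler}
K(UV)=K(U)K(V)(1+[\bar U][V]),\qquad K(UaV)=K(U)K(V)(a+[\bar U]+[V])
\end{equation}
for all words $U,V$ and letters $a$.

For a nonempty alphabet $B$ and $s\geq0$ let
\[
r_s(B)=\lim_{k\to\infty}\Big(\sum_{w\in B^k}K(w)^{-2s}\Big)^{1/k}\qquad\mbox{and}\qquad\Phi_{s,B}(z)=\sum_{a\in B}(a+z)^{-2s}.
\]
The limit exists by submultiplicativity, and $\Phi_{s,B}(1)\leq r_s(B)\leq\Phi_{s,B}(0)$. The function $s\mapsto\ln r_s(B)$ is the pressure of the maps $x\mapsto(a+x)^{-1}$, $a\in B$, on $[0,1]$. It is convex, and
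\begin{equation}\label{decay}
r_{s+\epsilon}(B)\leq\lambda^{-2\epsilon}r_s(B)\qquad\mbox{for }\epsilon\geq0.
\end{equation}
These maps satisfy the open set condition, and their twofold compositions are uniformly contracting. So the following result of Mauldin and Urba\'nski \cite[Theorem 3.15]{MU} applies, see also \cite[Section 2]{CLU2}.

\begin{theorem}\label{bowen} For each nonempty alphabet $B$,
\[
d(B)=\inf\{s\geq0\colon r_s(B)\leq1\}=\sup\{d(F)\colon F\subseteq B\mbox{ finite}\}.
\]
\end{theorem}
Thus $r_s(B)>1$ for $s<d(B)$, and $r_s(B)<1$ for $s>d(B)$. If $B$ is finite, or if $\Phi_{s',B}(0)<\infty$ for some $s'<s$, then by continuity $r_s(B)-1$ and $d(B)-s$ have the same sign (positive, negative or zero).

\begin{lemma}\label{compare} If $\Phi_{s,B}\leq\mu\,\Phi_{s,B'}$ on $[0,2]$, then $r_s(B)\leq\mu\,r_s(B')$.
\end{lemma}
\begin{proof}
By (\ref{euler}), $\sum_{a\in B}K(UaV)^{-2s}\leq\mu\sum_{a\in B'}K(UaV)^{-2s}$ for all $U,V$. Apply this to each of the $k$ positions of a word in turn, and take $k$-th roots.
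\end{proof}

In particular, if $G$ is finite and nonempty and $a\notin G$, then $r_{d(G)}(G\cup\{a\})>1$. Hence
\begin{equation}\label{strict}
d(G)<d(B)\qquad\mbox{if $G\subsetneq B$, with $G$ finite and nonempty.}
\end{equation}
We also need a simple form of an estimate of Heinemann and Urba\'nski, for which see \cite[Section 2]{CLU2}.

\begin{lemma}\label{tail} If $G\subseteq B$ is finite and $d(G)\geq b>0$, then $d(B)-d(G)\leq2(2+\min G)^2\sum_{a\in B\setminus G}a^{-2b}$.
\end{lemma}
\begin{proof}
Let $2\epsilon$ be the right-hand side and $s=d(G)\leq1$. As $\Phi_{s,G}\geq(2+\min G)^{-2}$ on $[0,2]$, Lemma \ref{compare} gives $r_s(B)\leq1+\epsilon$. So $r_{s+2\epsilon}(B)\leq1$ by (\ref{decay}).
\end{proof}

\section{Tail sums: proof of Theorem \ref{general}}
Fix an infinite alphabet $A$. As in Kakeya's theory of subsums of a series (see \cite{Ni}, which also treats $\sum n^{-t}$), the essential question is whether a digit outweighs all the larger digits together.

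\begin{lemma}\label{sharp} Let $F\subset A$ have level $n$, and let $s\geq0$.
\begin{enumerate}[(a)]
\item If $s<\sigma_n$ and $s\leq d(F)$, then $s<d(F^\sharp)$.
\item If $s>\sigma_n^+$ and $s\geq d(F)$, then $s>d(F^\sharp)$.
\end{enumerate}
In particular, $d(F^\sharp)\leq d(F)$ implies $d(F^\sharp)\geq\sigma_n$, and $d(F)>\sigma_n^+$ implies $\Gamma(F)\neq\emptyset$.
\end{lemma}
\begin{proof}
In case (a), a finite partial sum of $R_n(s,0)$ exceeds $1$. Its terms increase with $z$, so there is a finite $H\subset F^\sharp$ with $\Phi_{s,H}>\Phi_{s,F}$ on $[0,2]$. By compactness and Lemma \ref{compare}, $r_s(H)>r_s(F)\geq1$. Thus $d(F^\sharp)\geq d(H)>s$.

In case (b), $R_n(s',2)\leq1$ for some $s'<s$. So $\Phi_{s',F^\sharp}(0)<\infty$ and $\Phi_{s,F^\sharp}<\Phi_{s,F}$ on $[0,2]$. Hence $r_s(F^\sharp)<r_s(F)\leq1$, and $d(F^\sharp)<s$.

For the last statement take $s=d(F^\sharp)$ in (a) and $s=d(F)$ in (b).
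\end{proof}

The next lemma is the greedy construction of \cite[Theorem 2.2]{KZ}, compare \cite[Lemma 3.3]{CLN}.

\begin{lemma}\label{greedy} If $G\subseteq I_k$ and $s\in[d(G),d(G\cup T_k)]\setminus\DS(A)$, then $s\in\Gamma(F)$ for some $F$ of level $n>k$.
\end{lemma}
\begin{proof}
Note that $d(G)<s<d(G\cup T_k)$. Start with $B_k=G$. For $n>k$ put $B_n=B_{n-1}\cup\{a_n\}$ if this set has dimension at most $s$. Otherwise reject $a_n$ and put $B_n=B_{n-1}$. The set $B=\bigcup_nB_n$ is nonempty, and $d(B)\leq s$ by Theorem \ref{bowen}. As $s\notin\DS(A)$, we get $d(B)<s$. So some digit is rejected, and $r_s(B)<1$. By Lemma \ref{compare},
\[
r_s(B\cup\{a_n\})\leq\Big(1+\Big(\frac{2+\min B}{a_n}\Big)^{2s}\Big)r_s(B)<1
\]
for all large $n$. Hence there is a last rejected digit $a_n$. The set $F=B_{n-1}\cup\{a_n\}$ satisfies $F^\sharp=B$ and $d(F)>s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
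(i) Each $B\subseteq A$ lies between $G=B\cap I_k$ and $G\cup T_k$, which gives one inclusion. If a point $s$ of the right-hand side were not in $\DS(A)$, then Lemmas \ref{greedy} and \ref{sharp} would give $s>\sigma_n\geq b$ for some $n>k$, a contradiction.

(ii) Take $\bar\sigma<b'<b$ and let $V_n=\sum_{m>n}a_m^{-2b'}$. For large $n$ we have $V_n\leq a_n^{-2b'}=V_{n-1}-V_n$. So $V_n=O(2^{-n})$, and
\[
\sum_{m>n}a_m^{-2b}\leq V_n^{b/b'}=O(2^{-nb/b'}).
\]
Let $D_k=\{d(B)\colon B\subseteq A,\ d(B\cap I_k)>b\}$. For $n\geq k$, Lemma \ref{tail} with $G=B\cap I_n$ covers $D_k$ by $2^n$ intervals of length $O(2^{-nb/b'})$. Thus $\dimh(D_k)\leq b'/b$. By Theorem \ref{bowen} the sets $D_k$ cover $\DS(A)\cap(b,\infty)$, and we let $b'\downarrow\bar\sigma$. The last assertion follows since $\DS(A)$ is closed \cite[Theorem 1.2]{CLU1}.

(iii) By Lemma \ref{greedy} with $G=I_1$, the intervals $\Gamma(F)$ cover $[0,d(A)]\setminus\DS(A)$. Their endpoints lie in $\DS(A)$. For the rest we look at the first digit at which two sets differ, as in \cite[Theorem 2.4]{KZ} and \cite[Lemma 3.4]{CLN}.

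Let $F$ have level $n$, with $\Gamma(F)\neq\emptyset$, and let $s\in[d(F^\sharp),d(F)]$. Then $s\geq\sigma_n>\sigma_m^+$ for all $m<n$. So, by Lemma \ref{sharp}(b),
\begin{equation}\label{noH}
\mbox{no set $H$ of level less than $n$ satisfies }d(H)\leq s\leq d(H^\sharp).
\end{equation}

Suppose that $s=d(B)\in\Gamma(F)$. If $B\cap I_{n-1}=F\cap I_{n-1}$, then $B\supseteq F$ or $B\subseteq F^\sharp$, which is impossible. So the least element $a_m$ of $B\triangle F$ has $m<n$. Put $H=(F\cap I_{m-1})\cup\{a_m\}$. If $a_m\in F$, then $H\subset F^\sharp$ and $B\subseteq H^\sharp$. If $a_m\in B$, then $H\subseteq B$ and $F\subset H^\sharp$. Both cases contradict (\ref{noH}). Thus $\Gamma(F)$ is a gap.

Finally, suppose that $s\in[d(F^\sharp),d(F)]\cap[d(G^\sharp),d(G)]$, where $G\neq F$ has level at least $n$. Let $a_m=\min(F\triangle G)$. If $m<n$, define $H$ as before. Then either $H\subset F^\sharp$ and $G\subset H^\sharp$, or $H\subset G^\sharp$ and $F\subset H^\sharp$, contradicting (\ref{noH}). If $m\geq n$, then $G$ has level greater than $n$. So $F\subsetneq G^\sharp$ if $a_n\in G$, and $G\subsetneq F^\sharp$ otherwise. In both cases (\ref{strict}) shows that the two closed intervals are disjoint, a contradiction.
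\end{proof}

\section{The dimension spectrum of $P_q^*$: proof of Theorem \ref{Pq}}
\begin{proof}[Proof of Theorem \ref{Pq}]
Here $a_n=q^{n-1}$ and $R_n(s,0)=(q^{2s}-1)^{-1}$, so $\sigma_n=s_q$ for all $n$. We know that $[0,s_q]\subseteq\DS(P_q^*)$ from \cite[Theorem 1.4]{CLN}. In view of Theorem \ref{general}(ii), it remains to show that if $s_q<b_1<d(B)<b_2$ for some $B\subseteq P^*_q$, then $\DS(P_q^*)\cap(b_1,b_2)$ has dimension at least $s_q/b_2$.

Let $\mathcal C$ consist of all $B'\subseteq P_q^*$ with $B'\cap I_k=B\cap I_k$. By Theorem \ref{bowen} and Lemma \ref{tail} we can take $k$ so large that $d(\mathcal C)\subset(b_1,b_2)$. As $R_n(b_1,2)\to(q^{2b_1}-1)^{-1}<1$, we may also assume that $R_n(b_1,2)\leq1-\epsilon$ for some $\epsilon>0$ and all $n>k$.

Let $B',B''\in\mathcal C$ first differ at $a_n\in B'\setminus B''$, and put $x=d(B')$, so that $r_x(B')=1$. On $[0,2]$ we have
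\[
\Phi_{x,B'}-\Phi_{x,B''}\geq\epsilon(a_n+2)^{-2b_2}\qquad\mbox{and}\qquad\Phi_{x,B'}\leq\Phi_{b_1,P^*_q}(0).
\]
So Lemma \ref{compare} gives $\ln r_x(B'')\leq-\epsilon'q^{-2b_2n}$ for a constant $\epsilon'>0$. The convex functions $y\mapsto\ln r_y(B'')$, $B''\in\mathcal C$, lie between $\ln r_y(B\cap I_k)$ and $\ln r_y(P^*_q)$ on $(0,\infty)$. Hence they have a common Lipschitz constant on $[b_1,b_2]$. Each of them vanishes at $d(B'')$, and therefore
\[
d(B')-d(B'')\geq\epsilon''q^{-2b_2n}
\]
for a constant $\epsilon''>0$. It follows that $d(B')\mapsto\sum_{a_m\in B'}2^{-m}$ is a well-defined map on $d(\mathcal C)$, which is H\"older with exponent $s_q/b_2$. Its image is an interval of length $2^{-k}$, so $\dimh(d(\mathcal C))\geq s_q/b_2$.
\end{proof}

\section{Bounds for subsets of $M_q$}
For $M_q$ we use the variables $t=2qs$ and $u=t/q=2s$, and we write
\[
t_B(q)=2q\,d(B^{(q)})\quad\mbox{for }B\subseteq\N,\qquad\rho_n(t)=\sum_{j\geq1}(1+j/n)^{-t},\qquad\tau_n^+=2q\sigma_n^+.
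\]
Then $\rho_n(\tau_n)=1$ and $\tau_n=2q\sigma_n$. For a label $F$, the set $F^\sharp$ is formed in $\N$.

A continuant $K(m_1^q\cdots m_k^q)$ has the form $\sum_ib_i^q$ with $b_i\geq1$ independent of $q$. So $K$ is non-decreasing and $K^{1/q}$ is non-increasing in $q$. Hence $t_B(q)/q$ is non-increasing and $t_B(q)$ is non-decreasing. In particular, $t_B$ is continuous.

\begin{lemma}\label{tau} The sequence $(\tau_n)$ is strictly increasing, $n\ln2<\tau_n<n+1$, and $\tau_n=(n+\frac32)\ln2+o(1)$. If $q\geq4$, then $\tau_n^+<\tau_{n+1}$ for all $n\geq1$. If $\tau_n\leq t\leq\tau_n^+$, then
\begin{equation}\label{window}
(1+2n^{-q})^{-u}\leq\rho_n(t)\leq1\qquad\mbox{and}\qquad t-\tau_n\leq2u(n+1)n^{-q}.
\end{equation}
\end{lemma}
\begin{proof}
For $t>1$ we have $\sum_{j\geq 1}e^{-jt/n}<\rho_n(t)<n/(t-1)$, which gives the two bounds for $\tau_n$. Termwise comparison gives
\begin{equation}\label{termwise}
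\rho_{n+1}(t)\geq\Big(1+\frac1{n(n+2)}\Big)^t\rho_n(t)\qquad\mbox{and}\qquad R_n(s,2)\leq(1+2n^{-q})^{t/q}\rho_n(t).
\end{equation}
The first inequality shows that $\tau_n<\tau_{n+1}$. For $q\geq4$, the number $(1+2n^{-q})^{1/q}$ is at most $3^{1/4}$ if $n=1$, and at most $1+1/(2n^4)$ if $n\geq2$. So it is less than $1+1/(n(n+2))$, and $\tau_n^+<\tau_{n+1}$. If $\tau_n\leq t\leq\tau^+_n$, then $R_n(s,2)\geq1$ and $\rho_n(t)\leq(1+1/n)^{-(t-\tau_n)}$. Together with (\ref{termwise}) this yields (\ref{window}).

Now fix $y\in\mathbb R$ and let $t=n\ln2+y$ and $J=\lfloor n^{1/4}\rfloor$. For $j\leq J$,
\[
(1+j/n)^{-t}=2^{-j}\Big(1+\frac{\frac12j^2\ln2-jy}{n}+O(j^4/n^2)\Big),
\]
and the other terms add up to at most $\frac n{t-1}(1+J/n)^{1-t}=O(2^{-J})$. Since $\sum j2^{-j}=2$ and $\sum j^22^{-j}=6$, we get $\rho_n(t)=1+(3\ln2-2y)/n+O(n^{-2})$. This proves the asymptotic formula.
\end{proof}

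We next estimate the Fibonacci zeta function $Z(u)=\sum_{j\geq1}f_j^{-u}$ and $W(u)=-Z'(u)/Z(u)$.

\begin{lemma}\label{zeta} For $0<u\leq1$ we have $0\leq\ell Z(u)-1/u-c\leq u/8$. For $0<u\leq2/3$ we have $W(u)\geq1$.
\end{lemma}
\begin{proof}
Let $g_j=\lambda^j/\sqrt5$. Then
\[
\ell\sum_{j\geq 1}g_j^{-u}=\frac{e^{cu}}u\cdot\frac{\ell u/2}{\sinh(\ell u/2)}.
\]
As $1-x^2/6\leq x/\sinh x\leq1$, this exceeds $1/u+c$ by at least $(c^2/2-e^c\ell^2/24)u>0.142u$, and by at most $(e^c-1-c)u<0.194u$.

By Binet's formula, $f_j-g_j=(-1)^{j+1}\lambda^{-j}/\sqrt5$. The intervals between $f_j$ and $g_j$ shrink and move to the right. So the numbers $\Delta_j=f_j^{-u}-g_j^{-u}$ alternate in sign and decrease in modulus, with $\Delta_1<0$. Using $u(1-y)\leq1-y^u\leq-u\ln y$ for $y>0$, we find
\[
u\Big(3-\frac1{g_1}-\frac1{g_2}-\frac2{g_3}\Big)\leq\Delta_1+\Delta_2+\Delta_3\leq\sum_j\Delta_j\leq\Delta_1+\Delta_2\leq u\ln(g_1g_2).
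\]
Thus $-0.141u<\ell\sum_j\Delta_j<-0.079u$, and the first assertion follows.

Since $\ln Z$ is convex, $W$ is non-increasing. The inequality $W(2/3)\geq1$ says that $\sum_jf_j^{-2/3}(\ln f_j-1)\geq0$. The first twenty terms add up to more than $0.13$, and the others are positive.
\end{proof}

We now use the standard device of inducing. Let $B\subseteq\N$ with $1\in B$ and $|B|\geq2$. Let $\Omega_k$ be the set of words
\[
w=x_11^{j_1-1}x_21^{j_2-1}\cdots x_k1^{j_k-1},\qquad x_i=m_i^q,\quad m_i\in B\setminus\{1\},\quad j_i\geq1.
\]
Applying (\ref{euler}) at $x_1,\ldots,x_k$ in turn gives
\begin{equation}\label{product}
K(w)=\prod_{i=1}^kf_{j_i}(x_i+z_i)\qquad\mbox{with }z_i=z_i(w)\in[0,2].
\end{equation}
For $t>1$ put $\Sigma_k=\sum_{w\in\Omega_k}K(w)^{-t/q}$ and $\Pi_B(t,q)=\lim_k\frac1k\ln\Sigma_k$. The limit exists by submultiplicativity.

\begin{proposition}\label{induced} For $t>1$ and $q\geq1$, the number $\Pi_B(t,q)$ has the same sign as $t_B(q)-t$, and
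\[
(1+2^{1-q})^{-u}S_B(t)Z(u)\leq e^{\Pi_B(t,q)}\leq S_B(t)Z(u).
\]
\end{proposition}
\begin{proof}
The inequalities follow from (\ref{product}). Each word over $B^{(q)}$ can be written uniquely as $1^{j-1}w$, with $w$ empty or in some $\Omega_k$. So, by (\ref{euler}), the sum of $K^{-u}$ over all words is within a factor $2^u$ of $Z(u)(1+\sum_k\Sigma_k)$. If $\Pi_B<0$, this sum converges, so $r_s(B^{(q)})\leq1$ and $t_B(q)\leq t$. If $\Pi_B>0$, it diverges, so $r_s(B^{(q)})\geq1$ and $t_B(q)\geq t$. The assertion follows, because $t\mapsto\Pi_B(t,q)$ is finite, convex and strictly decreasing on $(1,\infty)$.
\end{proof}

If $F\neq G$ are labels of the same level $n$ and $m=\min(F\triangle G)$ lies in $F$, then $\rho_m(\tau_n)\leq1$ gives
\begin{equation}\label{separate}
S_F(\tau_n)-S_G(\tau_n)\geq m^{-\tau_n}-\sum_{m<j<n}j^{-\tau_n}\geq\sum_{j\geq n}j^{-\tau_n}=2n^{-\tau_n}.
\end{equation}
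So on each level the numbers $Q_F$ are ordered lexicographically. Table \ref{table} lists the smallest ones for $n\leq6$. The values of $\tau_n$ are verified by evaluating $\rho_n$ at distance $10^{-4}$ on either side, using the Euler-Maclaurin formula
\[
\sum_{m\geq10}m^{-t}=10^{-t}\Big(\frac{10}{t-1}+\frac12+\frac t{120}-\vartheta\,\frac{t(t+1)(t+2)}{720000}\Big),\qquad0<\vartheta<1.
\]

\begin{table}[ht]
\centering
\caption{The values of $\tau_n$ (error below $10^{-4}$) and the smallest values of $Q_F$ on each level (error below $0.02$). The string $124$ stands for $\{1,2,4\}$, and so on.}\label{table}
\smallskip\small
\begin{tabular}{c|c|lllll}\toprule
$n$&$\tau_n$&\multicolumn{5}{l}{$F$: $Q_F$}\\ \midrule
2&2.4241&12: 4.89\\
3&3.1180&123: 8.40&13: 44.36\\
4&3.8115&1234: 17.90&124: 21.89&134: $>88$\\
5&4.5048&12345: 37.76&1235: 39.27&1245: 43.88&125: 45.89&1345: $>219$\\
6&5.1981&123456: 76.19&12346: 76.77&12356: 78.09\\ \bottomrule
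\end{tabular}
\end{table}

The same formula gives $\tau_7>5.8$. For $n\geq7$ we therefore have $\rho_2(\tau_n)<1/2$, so $S_F(\tau_n)<1.5\cdot2^{-\tau_n}$, and also $2^{\tau_n}>9.6\tau_n$. Hence
\begin{equation}\label{high}
Q_F>2.8\,\tau_n^2>\max\{94,\,1.3n^2\}\qquad\mbox{for all labels of level }n\geq7.
\end{equation}

\begin{lemma}\label{lower} Let $p_2=4.7$, $p_3=8$, and $p_n=n^2$ for $n\geq4$. If a label $F$ of level $n$ satisfies $t_F(q)\geq\tau_n$, then $q>p_n$ and $q+\tau_n^2/(8q)\geq Q_F$.
\end{lemma}
\begin{proof}
Let $p\geq\max\{q,\tau_n\}$. Then $t_F(p)\geq\tau_n$, so $S_F(\tau_n)Z(\tau_n/p)\geq1$ by Proposition \ref{induced}. Lemma \ref{zeta} turns this into $p+\tau_n^2/(8p)\geq Q_F$.

Now $p_n>\tau_n$. The number $\tau_n^2/(8p_n)$ is less than $1/4$ for all $n$, and less than $0.16$ for $n\leq6$. So Table \ref{table} and (\ref{high}) show that the inequality fails for $p=p_n$. Thus $q>p_n$, and we may take $p=q$.
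\end{proof}

\section{Gaps in $\DS(M_q)$: proof of Theorem \ref{Mq}}
We will show that the graphs of $t_F$ and $t_{F^\sharp}$ can cross in one direction only. For this we need bounds on the derivatives of $\frac1k\ln\Sigma_k$ that do not depend on $k$. Give $w\in\Omega_k$ the probability $K(w)^{-u}/\Sigma_k$, and define
\[
X_B=\tfrac1k\,\mathbb E(q\,\partial_q\ln K)\qquad\mbox{and}\qquad Y_B=\tfrac1k\,\mathbb E(\ln K)-X_B,
\]
where the derivative is taken with the $m_i$ and $j_i$ fixed. Put
\[
\Lambda_B(t)=\frac1{S_B(t)}\sum_{m\in B}m^{-t}\ln m,\qquad\kappa=(1+2^{-q})^2,\qquad\eta=2^{1-q}(1+q\ln2).
\]

\begin{lemma}\label{XY} If $t>1$ and $u=t/q\leq2/3$, then for all $k\geq1$ we have $Y_B\geq\kappa^{-1}$ and
\[
\frac{\kappa^{-7/3}}{1+\eta}\cdot\frac{q\Lambda_B(t)}{W(u)}\leq\frac{X_B}{Y_B}\leq\kappa^{4/3}\cdot\frac{q\Lambda_B(t)}{W(u)}.
\]
\end{lemma}
\begin{proof}
Write $w=Ux_iV$. By (\ref{euler}), $K(w)=K(U)K(V)(x_i+z_i')$, where $z'_i\in[0,2]$ does not depend on $m_i$. Hence
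\[
q\,\partial_q\ln K=\sum_{i=1}^k\frac{x_i\ln x_i}{x_i+z_i'}.
\]
As $1\leq1+z_i'/x_i\leq\kappa$, the conditional probability that $m_i=m$, given all other coordinates, is within a factor $\kappa^u$ of $m^{-t}/S_B(t)$. Thus
\[
\kappa^{-1-u}q\Lambda_B(t)\leq X_B\leq\kappa^uq\Lambda_B(t).
\]
By (\ref{product}),
\[
\ln K-q\,\partial_q\ln K=\sum_{i=1}^k\Big(\ln f_{j_i}+\ln\Big(1+\frac{z_i}{x_i}\Big)+\frac{z_i'\ln x_i}{x_i+z_i'}\Big).
\]
The sum of the last two terms in the bracket lies between $0$ and $2(1+\ln x_i)/x_i\leq\eta$.

Next write $w=U1^{j_i-1}V$, where $U$ ends with $x_i$. Then $[\bar U],[V]\leq2^{-q}$, and two applications of (\ref{euler}) give $1\leq K(w)/(K(U)f_{j_i}K(V))\leq\kappa$. So the conditional probability that $j_i=j$, given all other coordinates, is within a factor $\kappa^u$ of $f_j^{-u}/Z(u)$. Thus
\[
\kappa^{-u}W(u)\leq Y_B\leq\kappa^uW(u)+\eta.
\]
The lemma follows, as $u\leq2/3$ and $W(u)\geq1$.
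\end{proof}

The ratio of the two bounds in Lemma \ref{XY} is $E(q)=\kappa^{11/3}(1+\eta)$. This function is decreasing, and
\begin{equation}\label{E}
E(4.7)<1.76,\qquad E(8)<1.082,\qquad E(q)\leq1+3q2^{-q}\quad\mbox{for }q\geq16.
\end{equation}
For the last inequality note that $\ln E(q)\leq(\frac{28}3+2q\ln2)2^{-q}\leq2q2^{-q}$ when $q\geq 16$.

\begin{lemma}\label{slopes} Let $F$ be a label of level $n$, and suppose that $t_F(q)=t_{F^\sharp}(q)=t$. Then $q>p_n$, $\tau_n\leq t\leq\tau_n^+$, $u<2/3$, and $\Lambda_{F^\sharp}(t)>E(q)\Lambda_F(t)$.
\end{lemma}
\begin{proof}
Lemma \ref{sharp} gives $\tau_n\leq t\leq\tau_n^+$. So $q>p_n$ by Lemma \ref{lower}, and $t<\tau_{n+1}<n+2$ by Lemma \ref{tau}. Hence $u<3.12/4.7<2/3$ if $n=2$, and $u<(n+2)/p_n\leq5/8$ if $n\geq3$.

As $t<\tau_{n+1}$, the first term of $\sum_{m>n}m^{-t}$ is less than half of the sum. Therefore
\begin{equation}\label{half}
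\sum_{m>n}m^{-t}\ln m\geq\tfrac12\ln\big((n+1)(n+2)\big)\sum_{m>n}m^{-t}.
\end{equation}
For $n=2$ this gives $\Lambda_{F^\sharp}/\Lambda_F\geq\ln12/\ln4>1.79>E(q)$.

Let $n\geq3$. By (\ref{window}) we have $S_{F^\sharp}(t)\leq S_F(t)$ and $\rho_n(t)\geq1-2n^{-q}$. So (\ref{half}) yields
\[
\frac{\Lambda_{F^\sharp}(t)}{\Lambda_F(t)}\geq\frac{\sum_{m\in F^\sharp}m^{-t}\ln m}{\sum_{m\in F}m^{-t}\ln m}\geq1+\frac{\frac12(1-2n^{-q})\ln((n+1)(n+2))-\ln n}{\sum_{m=2}^n(n/m)^t\ln m}.
\]
For $n=3$ we have $q>8$ and $t<3.812$. The last numerator then exceeds $0.398$ and the denominator is less than $4.36$. So the right-hand side exceeds $1.09>E(q)$.

For $n\geq4$ the numerator is at least $\ln(1+1/n)-2n^{-16}\ln(n+1)\geq1/(n+1)$. The denominator is at most $2(n/2)^{n+2}\ln n$, because $\rho_2(t)\leq1$. As $q>n^2$, by (\ref{E}) it suffices to check that
\[
2^{n^2}>6n^2(n+1)(n/2)^{n+2}\ln n.
\]
For $n=4$ the left-hand side is $65536$ and the right-hand side is less than $43000$. Replacing $n\geq4$ by $n+1$ multiplies the left-hand side by $2^{2n+1}$, and the right-hand side by at most $(1+\frac1n)^{n+5}\,\frac{n+1}2\,\frac{\ln(n+1)}{\ln n}<5(n+1)$. So the inequality holds for all $n\geq4$.
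\end{proof}

\begin{proposition}\label{cross} If $F$ is a label and $t_F(q_0)=t_{F^\sharp}(q_0)$, then $t_F(q)-t_{F^\sharp}(q)$ has the same sign as $q-q_0$ for all $q$ near $q_0$.
\end{proposition}
\begin{proof}
Let $t_0=t_F(q_0)$. By Lemma \ref{slopes}, at $(t_0,q_0)$ the upper bound in Lemma \ref{XY} for $B=F$ is strictly smaller than the lower bound for $B=F^\sharp$. These bounds are continuous in $(t,q)$ and independent of $k$. So there are $\beta,\epsilon>0$ such that
\[
X_F/Y_F\leq\beta-\epsilon\qquad\mbox{and}\qquad X_{F^\sharp}/Y_{F^\sharp}\geq\beta+\epsilon
\]
for all $k$, on a fixed neighbourhood of $(t_0,q_0)$.

Consider the curve $t(q)=t_0(q/q_0)^{1/(1+\beta)}$, along which $u'=-\frac{\beta u}{(1+\beta)q}$. The series $\Sigma_k$ and its termwise derivative converge locally uniformly for $t>1$. Hence, along the curve,
\[
\frac{\mathrm d}{\mathrm dq}\,\frac1k\ln\Sigma_k=-u'(X_B+Y_B)-\frac uqX_B=\frac{uY_B}{(1+\beta)q}\Big(\beta-\frac{X_B}{Y_B}\Big).
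\]
Near $q_0$ this is positive for $B=F$ and negative for $B=F^\sharp$, and it is bounded away from $0$ uniformly in $k$. Integrating and letting $k\to\infty$, we see that $\Pi_F(t(q),q)$ is strictly increasing and $\Pi_{F^\sharp}(t(q),q)$ is strictly decreasing near $q_0$. By Proposition \ref{induced} both vanish at $q_0$. The same proposition now gives $t_{F^\sharp}(q)<t(q)<t_F(q)$ just to the right of $q_0$, and the reverse inequalities just to the left.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mq}]
Let $F$ be a label of level $n$. For $q\leq p_n$ we have $t_F(q)<\tau_n$ by Lemma \ref{lower}, and so $t_F(q)<t_{F^\sharp}(q)$ by Lemma \ref{sharp}. As $Z(u)\to\infty$ when $u\to0$, Proposition \ref{induced} gives $t_F(q)>\tau_{n+1}>\tau_n^+$ for large $q$, and then $t_F(q)>t_{F^\sharp}(q)$. So the continuous function $t_F-t_{F^\sharp}$ has a zero $q_F>p_n$. By Proposition \ref{cross} its zeros are isolated, and at each of them it changes sign from negative to positive. Hence $q_F$ is its only zero, which proves the first assertion.

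(i) A finite nonempty set $F\subset\N$ that is not a label has $\Gamma(F^{(q)})=\emptyset$. This is clear for $F=\{1\}$. If $1\notin F$, then $r_s(F^{(q)})\leq\rho_1(t)$, so $t_F(q)\leq\tau_1<\tau_{\max F}$ and Lemma \ref{sharp} applies.

For $q<4$ all the intervals $\Gamma(F^{(q)})$ are thus empty, and the spectrum is full by Lemma \ref{greedy}. For $q\geq4$ we can apply Theorem \ref{general}(iii), by Lemma \ref{tau}. The union is finite because $q_F>p_n\to\infty$. The closures avoid $0$ by Lemma \ref{sharp}, and they avoid $d(M_q)$ by (\ref{strict}).

(ii) Let $q=q_F$, $t=t_F(q)$ and $\tau=\tau_n$. By Lemma \ref{slopes}, $\tau\leq t\leq\tau_n^+$ and $u<2/3$. The lower bound now follows from Lemma \ref{lower}.

Since $\Pi_F(t,q)=0$ and $S_F(t)\geq n^{-(t-\tau)}S_F(\tau)$, Lemma \ref{zeta} and Proposition \ref{induced} give
\[
q+c\tau\leq\ell tZ(u)\leq\frac{\ell t(1+2^{1-q})^u}{S_F(t)}\leq e^\delta\frac{\ell\tau}{S_F(\tau)}=e^\delta(Q_F+c\tau),
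\]
where $\delta=2u2^{-q}+(t-\tau)(\ln n+1/\tau)$. For $n\geq2$ and $q\geq4$ we have $(n+1)(\ln n+\frac12)n^{-q}\leq4\cdot2^{-q}$. So $\delta\leq10u2^{-q}$ by (\ref{window}), and
\[
q-Q_F\leq(1-e^{-\delta})(q+c\tau)\leq10u(1+cu)\,q2^{-q}\leq10\,q2^{-q}.\qedhere
\]
\end{proof}

\section{The number of intervals: proof of Theorem \ref{count}}
Theorem \ref{Mq} shows that
\begin{equation}\label{N}
N(q)=1+\#\{F\colon q_F<q\}.
\end{equation}
As $q_F>p_n$, it also shows that $-1/4<q_F-Q_F<2$ for all labels. Write $k(F)=\min(F\setminus\{1\})$. If $F$ has level $n$ and $k=k(F)$, then $\rho_k(\tau_n)\leq1$, so
\begin{equation}\label{SF}
k^{-\tau_n}\leq S_F(\tau_n)\leq(1+\rho_k(\tau_n))k^{-\tau_n}\leq2k^{-\tau_n}.
\end{equation}
Since $\tau_n>2.4$ and $k^{\tau_n}>5.3$, we get $Q_F\geq0.3k^{\tau_n}$. Hence
\begin{equation}\label{qFlow}
4q_F\geq k^{\tau_n}>2^{n\ln k}.
\end{equation}
There are fewer than $2^n$ labels of level at most $n$. So, for real $L\geq2$ and $x\geq 1$,
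\begin{equation}\label{bigk}
\#\{F\colon k(F)\geq L,\ q_F\leq x\}\leq(4x)^{1/\ln L}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{count}]
Assertion (i) follows from (\ref{N}).

(ii) Let $\psi(q)=(q/\ln q)^{1/\ln2}$, and let $N_2(q)$ count the labels with $2\in F$ and $q_F<q$. By (\ref{bigk}),
\[
N(q)-N_2(q)=O(q^{1/\ln3})=o(\psi(q)).
\]
Put $\xi_n=\ell\tau_n2^{\tau_n}$. As $\rho_2(\tau_n)\to0$, (\ref{SF}) shows that $q_F/\xi_n\to1$ uniformly over the labels of level $n$ that contain $2$. So there are integers $\xi_n^\pm\sim\xi_n$ such that $\xi_n^-<q_F<\xi_n^+$ for all these labels. By Lemma \ref{tau}, $\xi_{n+1}/\xi_n\to2^{\ln2}>1$ and
\[
\psi(\xi_n^\pm)\sim(\ell/\ln2)^{1/\ln2}e^{\tau_n}\sim(\ell/\ln2)^{1/\ln2}\,2^{n+3/2}=2^{n-3}/C.
\]
Exactly $2^{n-2}$ labels of level at most $n$ contain $2$. Thus $N_2=2^{n-2}$ on $[\xi_n^+,\xi_{n+1}^-]$ for large $n$. It follows that $N_2/\psi$ tends to $C$ along $(\xi_n^+)$, and to $2C$ along $(\xi_n^-)$. As $N_2$ and $\psi$ are non-decreasing for large $q$, we also have $N_2/\psi\geq C+o(1)$ on $[\xi_n^+,\xi_{n+1}^+]$, and $N_2/\psi\leq2C+o(1)$ on $[\xi_n^-,\xi_{n+1}^-]$.

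(iii) By (\ref{N}) we must count the distinct values $\lfloor q_F\rfloor\leq x$. For the upper bound let $L=\sqrt{\ln x}/\ln\ln x$. By (\ref{bigk}), the labels with $k(F)\geq L$ give at most $x^{(2+o(1))/\ln\ln x}$ values.

Divide the remaining labels into classes according to their level $n$ and the set $F\cap[1,L^2]$. As $n=O(\ln x)$ by (\ref{qFlow}), there are $O(2^{L^2}\ln x)$ classes. If $F\neq G$ are in the same class, then $k(F)=k(G)=k$ with $k^2<n$, and
\[
|S_F(\tau_n)-S_G(\tau_n)|\leq\sum_{m>k^2}m^{-\tau_n}\leq k^{-2\tau_n}\leq S_F(\tau_n)S_G(\tau_n).
\]
So $|Q_F-Q_G|\leq\ell\tau_n$, and each class gives $O(\ln x)$ values. The total, $O(2^{L^2}\ln^2x)=x^{o(1)/\ln\ln x}$, is negligible.

For the lower bound fix $0<\epsilon<1$ and let
\[
n=\Big\lfloor\frac{(2-\epsilon)\ln x}{\ln2\,\ln\ln x}\Big\rfloor,\qquad k=\lceil\sqrt n\rceil.
\]
There are $2^{n-k-1}=x^{(2-\epsilon+o(1))/\ln\ln x}$ labels of level $n$ with $k(F)=k$. They satisfy $q_F\leq\ell\tau_nk^{\tau_n}+2=x^{1-\epsilon/2+o(1)}$. For any two of them, (\ref{separate}) and (\ref{SF}) give
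\[
|Q_F-Q_G|\geq\tfrac12\ell\tau_n(k^2/n)^{\tau_n}\geq\tfrac12\ell\tau_n.
\]
So for large $x$ their values $\lfloor q_F\rfloor$ are distinct and at most $x$.
\end{proof}

\section{Proof of Theorem \ref{values}}
\begin{proof}[Proof of Theorem \ref{values}]
(i) We know from \cite[Theorem 1.5]{CLN} that $N(5)=1$ and $N(6)=2$. Labels of level at least $3$ have $q_F>8$, so $\lfloor q_{\{1,2\}}\rfloor=5$.

For levels $3\leq n\leq6$, Theorem \ref{Mq}(ii) and $q_F>p_n$ give $Q_F-0.16<q_F<Q_F+0.32$. They also give $q_F<Q_F+0.01$ whenever $q_F>16$. So Table \ref{table} yields the following values.
\begin{center}\small
\begin{tabular}{c|cccccccccc}
$F$&123&1234&124&12345&1235&1245&13&125&123456&12346\\ \hline
$\lfloor q_F\rfloor$&8&17&21&37&39&43&44&45&76&76
\end{tabular}
\end{center}
Every other label of level at least $3$ has $Q_F>78$, by Table \ref{table}, (\ref{separate}) and (\ref{high}), and hence $q_F>77$. Now apply (\ref{N}). The last statement follows from the monotonicity of $N$.

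(ii) For $\nu=1$ take $k=q=1$. Otherwise write $\nu=2^{n-2}+j$ with $n\geq2$ and $1\leq j\leq2^{n-2}$. By (\ref{separate}) there is a $y>0$ such that $j$ labels of level $n$ have $S_F(\tau_n)>y$, and all the others have $S_F(\tau_n)<y$. Let $q=\lceil\ell\tau_nk^{\tau_n}/y\rceil$, with $k$ large, and let $A=\{1\}\cup\{(km)^q\colon m\geq2\}$.

For this alphabet $2q\sigma_m=\tau_m$ when $m\geq2$, and (\ref{termwise}) remains true at every level. So, with $\tau_m^+=2q\sigma_m^+$ now referring to $A$, the proof of Lemma \ref{tau} shows that $\tau_m^+<\tau_{m+1}$ for all $m\geq1$, and that $\tau_m^+=\tau_m+O(2^{-q})$ for $2\leq m\leq n$. In particular, Theorem \ref{general}(iii) applies. As in the proof of Theorem \ref{Mq}(i), gaps can only come from the sets $F_k^{(q)}$, where $F$ is a label and $F_k=\{1\}\cup\{km\colon m\in F,\ m\geq2\}$.

By Proposition \ref{induced} and Lemma \ref{zeta}, as $k\to\infty$,
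\[
e^{\Pi_{F_k}(t,q)}\sim k^{-t}S_F(t)\frac q{\ell t}\sim k^{\tau_n-t}\,\frac{\tau_nS_F(t)}{ty},
\]
uniformly in $F$ and for $t$ in compact subsets of $(1,\infty)$. Note also that $k^{\tau_n-\tau_n^+}\to1$. So, for large $k$, a label $F$ of level $m$ satisfies the following.
\begin{itemize}
\item If $m<n$, or if $m=n$ and $S_F(\tau_n)>y$, then $t_{F_k}(q)>\tau_m^+$.
\item If $m=n$ and $S_F(\tau_n)<y$, then $t_{F_k}(q)<\tau_n$.
\item If $m>n$, then $t_{F_k}(q)<\tau_{n+1}\leq\tau_m$. This holds uniformly in $F$, as $S_F\leq\rho_1$.
\end{itemize}
By Lemma \ref{sharp}, exactly the labels of the first kind give gaps. There are $2^{n-2}-1+j=\nu-1$ of them, and the closures of these gaps are disjoint and lie in $(0,d(A))$.
\end{proof}

\section{Final remarks and open problems}
It was asked in \cite[Section 9]{CLN} at which real $q$ the spectrum of $M_q$ splits into two intervals. Our results show that this happens exactly once, at the unique root $q_{\{1,2\}}$ of the equation $d(\{1,2^q\})=d(M_q\setminus\{2^q\})$. The bounds in Theorem \ref{Mq}(ii) are weakest for this first threshold. Since the root is unique, it could be located by bisection with the rigorous numerical methods used in \cite{CLN,CLU2}. We have not carried this out.

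By (\ref{N}), the function $N$ takes every positive integer value on the real half-line $[1,\infty)$ if and only if the thresholds $q_F$ are pairwise distinct. We expect that they are, but we have no proof. The difficulty is to exclude an accidental equality between thresholds of different levels.

Finally, parts (i) and (ii) of Theorem \ref{general} leave open the structure of $\DS(A)$ between $\liminf_n\sigma_n$ and $\limsup_n\sigma_n$. For $P_q^*$ and $M_q$ these two limits coincide.

\end{document}
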